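\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\len}{\operatorname{length}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eHK}{e_{\mathrm{HK}}}
\newcommand{\elim}{e_{\mathrm{HK}}^{\infty}}
\newcommand{\enaive}{e_{\mathrm{naive}}}

\begin{document}

\title[Limit Hilbert-Kunz Multiplicity]{Limit Hilbert-Kunz Multiplicity for Diagonal Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the limit Hilbert-Kunz multiplicity exists for diagonal complete intersections of any dimension $n$ and any codimension, provided that the singularity is isolated and the exponents are at least $(n+1)/2$. The limit is a geometric invariant in characteristic zero: an integral of the volume function on a blow-up of $\PP^{n-1}$. It agrees with both the direct limit and the naive limit of Brenner, Li and Miller. In codimension two we evaluate it by the Verlinde formula. Our general criterion also allows non-isolated singularities, and gives a normal complete intersection with irrational limit. For an arbitrary domain we prove a weaker statement, on average over the primes, about Kummer covers of high degree.
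\end{abstract}

\maketitle

\section*{Introduction}

The Hilbert-Kunz (HK) multiplicity of an $n$-dimensional local ring $(R,\m)$ of characteristic $p$ is the limit $\eHK(R)$ of $\len(R/\m^{[q]})/q^n$ as $q$ runs through the powers of $p$ \cite{Mo}. For a ring $R$ over $\Z$ with reductions $R_p$, the standard candidate for an HK multiplicity in characteristic zero is
\[
\elim(R)=\lim_{p\to\infty}\eHK(R_p).
\]
Its existence is an open problem, even for hypersurfaces \cite{CR}.

Trivedi \cite{Tr} proved existence for two-dimensional standard graded rings, and read the limit off a Harder-Narasimhan filtration in characteristic zero. Gessel and Monsky \cite{GM} treated diagonal hypersurfaces, using the representation ring of Han and Monsky \cite{HM}. That method has since been extended to $F$-signatures and to further hypersurfaces \cite{CSTZ,Me,CR}. It decomposes tensor products of modules over $k[T]$, where $T$ stands for the defining equation. With several equations one meets modules over a polynomial ring in several variables, which cannot be classified, and the rings themselves have moduli.

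Brenner, Li and Miller \cite{BLM} looked for simpler descriptions of $\elim$. For smooth curves and diagonal hypersurfaces they showed that it is the \emph{direct limit} of $\len(R_p/\m^{[p]})/p^n$. For generators $x_1,\dots,x_s$ of $\m$ they also considered the \emph{naive limit}
\[
\enaive(R)=\lim_{j\to\infty}\frac{\len\big(R_\Q/(x_1^j,\dots,x_s^j)\big)}{j^n},
\]
which involves no reduction modulo $p$. They found that it differs from $\elim$ for the quadric in five variables. This leaves the following problem.

\medskip
\noindent{\bf Question.} For which rings does $\elim(R)$ exist, what does it measure in characteristic zero, and when does it equal $\enaive(R)$?
\medskip

We answer this for diagonal complete intersections
\begin{equation}\label{ring}
R=\Lambda[x_1,\dots,x_s]\Big/\Big(x_i^{d_i}-\sum_{j=1}^n a_{ij}x_j^{d_j}\ :\ n<i\le s\Big)
\end{equation}
whose exponents are not too small. Here $\Lambda$ is $\Z$ or any finitely generated domain of characteristic zero. The coordinate vectors and the rows of $(a_{ij})$ give $s$ points of $\PP^{n-1}$. On the blow-up at these points, let $H$ be the hyperplane class and $E_i$ the exceptional divisors. Write $a^+=\max(a,0)$.

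\medskip
\noindent{\bf Corollary~\ref{maincor}.} \emph{Suppose that \eqref{ring} has an isolated singularity in characteristic zero and that $d_i\ge (n+1)/2$ for all $i$. Then $\elim(R)$ exists, and
\[
\elim(R)=\enaive(R)=\frac{d_1\cdots d_s}{(n-1)!}\int_0^\infty\vol\Big(tH-\sum_{i=1}^s\big(t-\tfrac1{d_i}\big)^+E_i\Big)\,dt .
\]
Moreover $\len(R_p/\m^{[q]})/q^n$ tends to this number as $p\to\infty$, uniformly in the power $q\ge p$ of $p$.}
\medskip

The dimension and the number of equations are unrestricted, and the coefficients need not be generic. Theorem~\ref{main} gives a more general geometric criterion. Some condition on the exponents is necessary for the formula, which fails for $d_i=n/2$ (Example~\ref{sharp}). The quadric of \cite{BLM} is the first such case. In codimension two, with $d_s$ the smallest exponent, the limit is
\[
d_1\cdots d_s\int_0^\infty\Big|\sin\frac{x}{d_s}\Big|\,\prod_{i<s}\sin\frac{x}{d_i}\;\frac{dx}{x^{s-1}}
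\]
(Theorem~\ref{codim2}). The limits of Trivedi and of Gessel and Monsky are all rational. In contrast, Theorem~\ref{hesse} gives a normal ring \eqref{ring} with $\elim(R)=2000(108+\sqrt3)$. Irrational HK multiplicities of other kinds, also coming from round nef cones, appear in \cite{Br,Ca}.

The proof starts from the inequalities of Gessel and Monsky, which reduce the problem to an ideal generated by powers of linear forms with exponents about $p/d_i$. In degrees below $p$, the duality of Emsalem and Iarrobino \cite{EI} turns its Hilbert function into that of a fat point scheme. We approximate the latter by a volume, with an error independent of the field. Since the volume is homogeneous, a computation in degrees of size $p$ can then be replaced by one in bounded degree, where large characteristic behaves like characteristic zero. The hypothesis on the exponents makes the degrees above $p$ negligible. Closely related Frobenius comparisons for fat points and volumes were made by Dinh and H\`a \cite{DH}. For the semicontinuity of volumes in families, see \cite{Ji}.

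We do not solve the general existence problem. It remains open even for rings \eqref{ring} with small exponents, such as intersections of two quadrics in many variables. For an arbitrary domain we prove only that the naive limit gives the HK multiplicities of a Kummer cover of degree $d$ up to a relative error $O(d^{-1/2})$, on average over $p$ (Theorem~\ref{general}).

Section~\ref{background} fixes notation, and Section~\ref{lemmas} contains the uniform estimates. The main theorem and bounds on its rate of convergence are proved in Section~\ref{mainresult}. Section~\ref{explicit} has the explicit computations, and Section~\ref{arbitrary} treats arbitrary rings.

Unless stated otherwise, $C$ and the constants implied by $O(-)$ depend only on $n$, $s$ and the $d_i$. In particular they do not depend on the field or on $q$. The value of $C$ may change from line to line.

\section{Preliminaries and Background}
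\label{background}

{\bf Basic set-up}

Let $\Lambda$ be a domain of characteristic zero, finitely generated over $\Z$, with fraction field $K$. Let $R$ be the ring \eqref{ring}, with $s\ge n\ge2$ and all $d_i\ge2$, and let $\m=(x_1,\dots,x_s)$. Any $s-n$ independent diagonal equations can be put in this form after renumbering the variables and inverting an element of $\Lambda$. Set
\[
\tau=(\tau_1,\dots,\tau_s)=(1/d_1,\dots,1/d_s),\qquad \Delta=d_1\cdots d_s .
\]
In $S=\Lambda[y_1,\dots,y_n]$, put $\ell_i=y_i$ for $i\le n$ and $\ell_i=\sum_ja_{ij}y_j$ for $i>n$. Then
\[
R=S[x_1,\dots,x_s]/(x_1^{d_1}-\ell_1,\dots,x_s^{d_s}-\ell_s)
\]
is free of rank $\Delta$ over $S$. Let $P_i$ be the coefficient vector of $\ell_i$. We assume that the $P_i$ define distinct points of $\PP^{n-1}_K$. After inverting an element of $\Lambda$, the same holds over every residue field. By the Jacobian criterion, $R_K$ has an isolated singularity exactly when any $n$ of the $\ell_i$ are independent.

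The letter $k$ denotes either $K$ or a residue field of $\Lambda$ of positive characteristic. We say that $\elim(R)$ exists and equals $e$ if, for every $\epsilon>0$, there is a nonzero $c\in\Lambda$ such that $|\eHK(R_k)-e|<\epsilon$ for all residue fields $k$ of $\Lambda[1/c]$ of positive characteristic. For $\Lambda=\Z$ this is the usual limit. The naive limit is taken over $K$.

For $N\in\Z_{>0}^s$, put
\[
A_k(N)=S_k/(\ell_1^{N_1},\dots,\ell_s^{N_s}),\qquad D_k(N)=\dim_kA_k(N).
\]
Floors and ceilings of vectors are taken componentwise. For hypersurfaces, the next lemma is due to Gessel and Monsky \cite{GM}.

\begin{lemma}\label{sandwich}
For $j\ge\max d_i$,
\[
\Delta\,D_k(\lfloor j\tau\rfloor)\le\len\big(R_k/(x_1^j,\dots,x_s^j)\big)\le\Delta\,D_k(\lceil j\tau\rceil).
\]
If $k$ has characteristic $p\ge\max d_i$, then for every power $q\ge p$ of $p$,
\[
\Delta\,\frac{D_k(\lfloor p\tau\rfloor)}{p^n}\le\frac{\len(R_k/\m^{[q]})}{q^n}\le\Delta\,\frac{D_k(\lceil p\tau\rceil)}{p^n}.
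\]
\end{lemma}

\begin{proof}
Use the basis $x^r$, $0\le r_i<d_i$, of $R$ over $S$. The quotient by $(x_1^j,\dots,x_s^j)$ is the direct sum of the $A_k(N)$ with $N_i=\lceil(j-r_i)/d_i\rceil$. This gives the first statement. For the second, note that $\frac qp\lfloor p\tau\rfloor\le\lfloor q\tau\rfloor$ and $\lceil q\tau\rceil\le\frac qp\lceil p\tau\rceil$. Also $D_k(\frac qpN)=(\frac qp)^nD_k(N)$, because Frobenius is flat on $S_k$.
\end{proof}

{\bf Fat points and volumes}

Let $\p_i\subset T=k[u_1,\dots,u_n]$ be the ideal of $P_i$, with $\p_i^\mu=T$ for $\mu\le0$. For $m\ge0$ and $\mu\in\Z^s$, set
\[
h_k(m;\mu)=\dim_k(\p_1^{\mu_1}\cap\dots\cap\p_s^{\mu_s})_m,\qquad H_k(m;N)=h_k\big(m;(m-N_i+1)_i\big).
\]
These numbers are unchanged by field extension. Each is the dimension of the kernel of a matrix over $\Lambda$, whose rows evaluate Hasse derivatives at the $P_i$. Hence $h_k(m;\mu)\ge h_K(m;\mu)$, and for fixed $(m;\mu)$ equality holds on a dense open subset of $\operatorname{Spec}\Lambda$.

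\begin{prop}[Emsalem-Iarrobino \cite{EI}]\label{apolar}
If $k=K$, or if $m<\operatorname{char}k$, then $\dim_kA_k(N)_m=H_k(m;N)$.
\end{prop}

\begin{proof}
Letting $y_j$ act as $\partial/\partial u_j$ gives a pairing of $(S_k)_m$ with $T_m$, which is perfect because $m!\neq0$ in $k$. In coordinates with $\ell_i=y_1$, the annihilator of $(\ell_i^{N_i})_m$ is spanned by the monomials of degree less than $N_i$ in $u_1$. This space is $(\p_i^{m-N_i+1})_m$. Now intersect over $i$.
\end{proof}

On the blow-up of $\PP^{n-1}_{\bar k}$ at the $P_i$, define for real $t\ge0$ and $\mu\in\mathbb R^s$
\[
v_k(t;\mu)=\frac{\vol\big(tH-\sum\mu_i^+E_i\big)}{(n-1)!},\qquad w_k(t)=v_k(t;t-\tau_1,\dots,t-\tau_s).
\]
We use the following facts about volumes, valid in every characteristic \cite{Ta,LM}. The function $v_k$ is continuous and homogeneous of degree $n-1$, and at integer points
\begin{equation}\label{truelimit}
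v_k(m;\mu)=\lim_{j\to\infty}\frac{h_k(jm;j\mu)}{j^{n-1}} .
\end{equation}
It is essential that this limit exists over all integers $j$, so that it may be computed along the powers of $p$.

{\bf Ranks modulo $p$}

The following determinant bound is a standard device in approximation theorems for Betti numbers; compare \cite{Lu}.

\begin{lemma}\label{hadamard}
Suppose an integer matrix has rank $\rho\ge1$ and entries of absolute value at most $B$. If its rank modulo $p$ is $\rho-\delta_p$, then $\sum_p\delta_p\log p\le\rho\log(\rho B)$.
\end{lemma}

\begin{proof}
A nonzero $\rho\times\rho$ minor is divisible by every $p^{\delta_p}$ and has absolute value at most $(\rho B)^\rho$.
\end{proof}

\section{Asymptotic Lemmas for Fat Points}
\label{lemmas}

We first compare $h_k$ with $v_k$, uniformly in the field. We then bound the part of $A_k(N)$ to which Proposition~\ref{apolar} does not apply.

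\begin{lemma}\label{lipschitz}
If $0\le m,m'\le M$, then
\[
|h_k(m;\mu)-h_k(m';\mu')|\le(M+1)^{n-2}\Big(|m-m'|+\sum_i|\mu_i-\mu_i'|\Big).
\]
The same holds for $v_k$ at real arguments. Moreover $h_k$ is nondecreasing in $m$.
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed. Raising $\mu_i$ by one changes nothing unless $0\le\mu_i\le m$. In that range it imposes at most $\binom{\mu_i+n-2}{n-2}\le(m+1)^{n-2}$ conditions. Next, restrict forms of degree $m$ to a hyperplane missing all the $P_i$. On the space counted by $h_k(m;\mu)$, the kernel of restriction has dimension $h_k(m-1;\mu)$. Hence $0\le h_k(m;\mu)-h_k(m-1;\mu)\le(m+1)^{n-2}$.

By \eqref{truelimit}, the inequality follows for $v_k$ at integer points, with $M^{n-2}$ in place of $(M+1)^{n-2}$. In this form it extends to real points by homogeneity and continuity.
\end{proof}

\begin{lemma}\label{uniform}
For all $k$, $m\ge 0$ and $\mu\in\Z^s$,
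\[
|h_k(m;\mu)-v_k(m;\mu)|\le C(m+1)^{n-2}.
\]
\end{lemma}

\begin{proof}
Suppose first that $k$ has characteristic $p$. We may assume it is algebraically closed. Let $J=\bigcap\p_i^{\mu_i}$ and let $q$ be a power of $p$. The ring $T$ is free over its subring of $q$th powers, with basis $u^\alpha$, $0\le\alpha_j<q$. Therefore
\[
\dim(J^{[q]})_{qm}=\sum_{q\text{ divides }|\alpha|}\dim J_{m-|\alpha|/q}.
\]
This sum has $q^{n-1}$ terms, and $0\le|\alpha|/q\le n-1$ in each. Consequently
\[
\dim(J^{[q]})_{qm}\le q^{n-1}h_k(m;\mu)\le\dim(J^{[q]})_{q(m+n-1)}.
\]
Freeness also gives $J^{[q]}=\bigcap(\p_i^{\mu_i})^{[q]}$. Since $\p_i$ is generated by $n-1$ linear forms, the pigeonhole principle gives, as in \cite{HH2},
\[
\p_i^{\,q(\mu_i+n-1)}\subseteq(\p_i^{\mu_i})^{[q]}\subseteq\p_i^{\,q\mu_i}.
\]
Write $\mu'_i=\mu_i+n-1$. Combining these facts, we obtain
\[
h_k(qm;q\mu')\le q^{n-1}h_k(m;\mu)\le h_k\big(q(m+n-1);q\mu\big).
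\]
Divide by $q^{n-1}$ and let $q\to\infty$. By \eqref{truelimit},
\[
v_k(m;\mu')\le h_k(m;\mu)\le v_k(m+n-1;\mu).
\]
Lemma~\ref{lipschitz} now gives the assertion for $k$.

For the field $K$, fix $j$ and choose a finite residue field $k$ at which $h_k(m;\mu)$ and $h_k(jm;j\mu)$ both take their generic values. Apply the case just proved to both, and use the homogeneity of $v_k$. The result is
\[
\Big|h_K(m;\mu)-\frac{h_K(jm;j\mu)}{j^{n-1}}\Big|\le C(m+1)^{n-2}+C\,\frac{(jm+1)^{n-2}}{j^{n-1}} .
\]
Now let $j\to\infty$.
\end{proof}

The two lemmas and the homogeneity of $v_k$ give the form in which we use them.

\begin{cor}\label{scaled}
Let $j\ge\max d_i$, and let $N$ be $\lfloor j\tau\rfloor$ or $\lceil j\tau\rceil$. If $0\le m\le nj$, $t\ge0$ and $|jt-m|\le1$, then
\[
H_k(m;N)=j^{n-1}w_k(t)+O(j^{n-2}).
\]
\end{cor}

The next lemma is a classical consequence of Macaulay's work on Hilbert functions.

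\begin{lemma}\label{ratio}
For any graded quotient $A$ of $S_k$, the ratio $\dim A_m/\binom{m+n-1}{n-1}$ is nonincreasing in $m$.
\end{lemma}

\begin{proof}
Passing to an initial ideal, we may assume that $A$ has a monomial basis closed under division. Give weight $b_i+1$ to each pair $(y^b,i)$ with $y^b$ a basis monomial of degree $m$. The total weight is $(m+n)\dim A_m$. For each basis monomial of degree $m+1$, the pairs whose product $y_iy^b$ equals it have total weight $m+1$. Thus $(m+1)\dim A_{m+1}\le(m+n)\dim A_m$, which is the claim.
\end{proof}

\begin{prop}\label{estimate}
\begin{enumerate}
\item[(i)] The naive limit exists, and $\enaive(R)=\Delta\int_0^\infty w_K(t)\,dt$. If $w_K(t_0)=0$ for some $t_0>0$, then $w_K(t)=0$ for all $t\ge t_0$.
\item[(ii)] If $k$ has characteristic $p\ge\max d_i$, then for every power $q\ge p$ of $p$,
\[
\Big|\frac{\len(R_k/\m^{[q]})}{q^n}-\Delta\int_0^1w_k(t)\,dt\Big|\le C\Big(w_k(1)+\frac1p\Big).
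\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $N$ be $\lfloor j\tau\rfloor$ or $\lceil j\tau\rceil$. Since $\ell_i=y_i$ for $i\le n$, the algebra $A_k(N)$ vanishes in degrees greater than $n(j-1)$.

(i) Over $K$, Proposition~\ref{apolar} applies in all degrees. Hence $w_K(t)$ is the limit of $\dim A_K(N)_{\lfloor jt\rfloor}/j^{n-1}$. It vanishes for $t\ge n$, and $w_K(t)/t^{n-1}$ is nonincreasing by Lemma~\ref{ratio}. Summing Corollary~\ref{scaled} over $m$ gives $D_K(N)=j^n\int_0^nw_K+O(j^{n-1})$. Now apply Lemma~\ref{sandwich}.

(ii) Take $j=p$. By Proposition~\ref{apolar} and Corollary~\ref{scaled},
\[
\sum_{m<p}\dim A_k(N)_m=p^n\int_0^1w_k(t)\,dt+O(p^{n-1})
\]
and
\[
\dim A_k(N)_{p-1}=p^{n-1}w_k(1)+O(p^{n-2}).
\]
For $p\le m<np$, Lemma~\ref{ratio} gives $\dim A_k(N)_m\le n^{n-1}\dim A_k(N)_{p-1}$. The degrees $m\ge p$ therefore contribute at most $C(p^nw_k(1)+p^{n-1})$ to $D_k(N)$. Apply Lemma~\ref{sandwich} again.
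\end{proof}

\section{Main Result}
\label{mainresult}

The hypothesis of the main theorem concerns characteristic zero only:
\begin{equation}\label{star}
\text{the divisor } H-\sum_{i=1}^s\Big(1-\frac1{d_i}\Big)E_i \text{ is not big over } \overline K .\tag{$*$}
\end{equation}
Equivalently, $w_K(1)=0$. For $k$ of characteristic $p$, write
\[
\varepsilon_k=\sup_{q=p,\,p^2,\dots}\Big|\frac{\len(R_k/\m^{[q]})}{q^n}-\enaive(R)\Big| .
\]

\begin{theorem}\label{main}
Assume \eqref{star}. For every $\epsilon>0$ there is a nonzero $c\in\Lambda$ such that $\varepsilon_k<\epsilon$ for all residue fields $k$ of $\Lambda[1/c]$ of positive characteristic. In particular $\elim(R)$ exists, and
\[
\elim(R)=\enaive(R)=\frac{d_1\cdots d_s}{(n-1)!}\int_0^\infty\vol\Big(tH-\sum_{i=1}^s\big(t-\tfrac1{d_i}\big)^+E_i\Big)\,dt .
\]
\end{theorem}

\begin{proof}
By \eqref{star} and Proposition~\ref{estimate}(i), $\enaive(R)=\Delta\int_0^1w_K$. Fix a positive multiple $j$ of $\Delta$, and put
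\[
\delta_k(m)=H_k(m;j\tau)-H_K(m;j\tau)\ge0\qquad(0\le m\le j).
\]
Applying Corollary~\ref{scaled} over both $k$ and $K$, we find
\[
|w_k(t)-w_K(t)|\le\frac{\delta_k(m)}{j^{n-1}}+\frac Cj\qquad\text{whenever }|jt-m|\le1 .
\]
This bounds both $\int_0^1|w_k-w_K|$ and $w_k(1)=w_k(1)-w_K(1)$. For $p\ge\max d_i$, Proposition~\ref{estimate}(ii) then gives
\begin{equation}\label{error}
\varepsilon_k\le C\Big(\frac1p+\frac1j+\frac1{j^n}\sum_{m<j}\delta_k(m)+\frac{\delta_k(j)}{j^{n-1}}\Big).
\end{equation}
Choose $j$ with $2C/j<\epsilon$. The finitely many $\delta_k(m)$ vanish on a dense open subset of $\operatorname{Spec}\Lambda$. Choose $c$ so that $\operatorname{Spec}\Lambda[1/c]$ lies in this subset and so that $j!$ divides $c$. Then $\varepsilon_k\le2C/j<\epsilon$. Finally, letting $q\to\infty$ shows that $|\eHK(R_k)-\enaive(R)|\le\varepsilon_k$.
\end{proof}

There is a simple sufficient condition for \eqref{star}.

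\begin{lemma}\label{criterion}
Suppose that $I\subseteq\{1,\dots,s\}$ has $n+1$ elements, that any $n$ of the forms $\ell_i$ with $i\in I$ are independent over $K$, and that $\sum_{i\in I}1/d_i\le2$. Then \eqref{star} holds.
\end{lemma}

\begin{proof}
A general point of $\PP^{n-1}_{\overline K}$ lies on a rational normal curve of degree $n-1$ through the $P_i$, $i\in I$. Suppose a form of degree $m$ has multiplicity at least $\mu_i$ at these points, where $\sum_I\mu_i>(n-1)m$. By B\'ezout's theorem it vanishes on all of these curves, so it is zero. Hence $w_K(t)=0$ whenever $\sum_I(t-\tau_i)>(n-1)t$, that is, whenever $2t>\sum_I\tau_i$. By continuity, $w_K(1)=0$.
\end{proof}

\begin{cor}\label{maincor}
If $s>n$, the ring $R_K$ has an isolated singularity, and $d_i\ge(n+1)/2$ for all $i$, then the conclusions of Theorem~\ref{main} hold.
\end{cor}

\begin{proof}
Any $n+1$ of the forms satisfy the hypotheses of Lemma~\ref{criterion}.
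\end{proof}

Over $\Z$ the convergence is effective. Our bounds are weaker than the bound $O(1/p)$ known for curves and diagonal hypersurfaces \cite{BLM}, and we do not know whether that bound holds here.

\begin{prop}\label{rate}
Assume \eqref{star} and $K=\Q$, and write $\varepsilon_p$ for $\varepsilon_{\Z/p\Z}$. With constants depending on $R$,
\[
\varepsilon_p=O\Big(\frac1{\sqrt{\log p}}\Big)\qquad\text{and}\qquad\frac1X\sum_{p\le X}\varepsilon_p\log p=O\Big(\frac1{\sqrt X}\Big).
\]
\end{prop}

\begin{proof}
Scale the $P_i$ to integer vectors and discard finitely many primes. For $m\le j$, the matrix defining $H_k(m;j\tau)$ has rank $O(j^{n-1})$ and integer entries of size $e^{O(j)}$. Lemma~\ref{hadamard} gives $\sum_p\delta_p(m)\log p=O(j^n)$. Thus \eqref{error} takes the form
\[
\varepsilon_p\le C\Big(\frac1p+\frac1j+\gamma_p\Big),\qquad\gamma_p\ge0,\qquad\sum_p\gamma_p\log p=O(j).
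\]
For the first bound take $j$ of size $\sqrt{\log p}$. For the second take $j$ of size $\sqrt X$, and use $\sum_{p\le X}\log p=O(X)$.
\end{proof}

\begin{example}\label{sharp}
Let $R$ be the Fermat hypersurface of degree $d$ in $2d+1$ variables, so that $d=n/2$. Gessel and Monsky express $\elim(R)$ as a positive multiple of a sum $\sum_\lambda g_\lambda$, in which the term $\lambda=0$ gives $\enaive(R)$; see \cite[Section 4]{BLM}. Here $g_{\pm1}=d^{-2d}$, and $g_\lambda=0$ for $|\lambda|\ge2$. Hence $\elim(R)>\enaive(R)$. So for even $n\ge4$ the bound on the exponents in Corollary~\ref{maincor} cannot be lowered.
\end{example}

\section{Explicit limits}
\label{explicit}

{\bf Codimension two}

The link between $n+2$ powers of linear forms and the Verlinde formula is well known; see \cite{SX}. Summing it over all degrees gives a closed formula that does not depend on the coefficients of the equations.

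\begin{theorem}\label{codim2}
Suppose that $s=n+2$ and that $R_K$ has an isolated singularity. Number the variables so that $d_s$ is the smallest exponent, and assume $\sum_{i<s}1/d_i\le2$. Then
\[
\elim(R)=d_1\cdots d_s\int_0^\infty\Big|\sin\frac{x}{d_s}\Big|\,\prod_{i<s}\sin\frac{x}{d_i}\;\frac{dx}{x^{s-1}} .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{criterion}, Theorem~\ref{main} and Lemma~\ref{sandwich}, it suffices to compute the limit of $D_{\mathbb C}(N)/b^{s-2}$. Here $K$ is embedded in $\mathbb C$, $N=b\tau$, and $b\to\infty$ through multiples of $\Delta$. Note that $N_s$ is the largest of the $N_i$.

After rescaling the $\ell_i$, the two relations among them can be written
\[
\sum_{i<s}\ell_i=0,\qquad\ell_s=\sum_{i<s}z_i\ell_i .
\]
The $z_i$ are distinct because any $n$ of the forms are independent. Regard $\mathbb C[f_i]/(f_i^{N_i})$ as the irreducible $\mathfrak{sl}_2$-module of dimension $N_i$, with lowering operator $f_i$. Let $L$ be the tensor product of these modules for $i<s$, and let $W=L/(\sum f_i)L$. Then
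\[
A_{\mathbb C}(N)=W\big/\big(\textstyle\sum z_if_i\big)^{N_s}W .
\]
Degree $m$ corresponds to weight $\lambda=\sum_{i<s}(N_i-1)-2m$, and only weights $\lambda\ge0$ occur in $W$.

We use a theorem of Feigin, Schechtman and Varchenko \cite[Theorem 2.10]{FSV}. If $\lambda$ and the $N_i-1$, $i<s$, are at most the positive integer $l$, then the weight $\lambda$ part of $W/(\sum z_if_i)^{l-\lambda+1}W$ is the space of conformal blocks of level $l$ with these highest weights. It applies with $l=\lambda+N_s-1$. Put $\kappa=l+2$. Let $a(r)$ be the multiplicity in $L$ of the irreducible module of dimension $r$, extended to an odd function on $\Z$. By the Verlinde formula \cite{Be}, this space of conformal blocks has dimension
\[
\sum_{i\in\Z}a(\lambda+1+2i\kappa)=\sum_{j>0\text{ odd}}\big(a(j\kappa-N_s)-a(j\kappa+N_s)\big).
\]
The sum vanishes if $\lambda\ge0$ is too large, or has the wrong parity, to be a weight of $L$. Therefore
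\begin{equation}\label{verlinde}
D_{\mathbb C}(N)=\sum_{j>0\text{ odd}}\ \sum_{\kappa>N_s}\big(a(j\kappa-N_s)-a(j\kappa+N_s)\big).
\end{equation}

The function $a$ is supported on one parity class. On that class, the character formula gives
\[
a(r)=\frac4\pi\int_0^{\pi/2}\sin(r\theta)\,\frac{\prod_{i<s}\sin(N_i\theta)}{\sin^{s-2}\theta}\,d\theta .
\]
Substitute $\theta=x/b$. Since $s\ge4$, dominated convergence shows that $a(r)/b^{s-3}-\alpha(r/b)\to0$ uniformly on this class, where
\[
\alpha(u)=\frac4\pi\int_0^\infty\sin(ux)\prod_{i<s}\sin(\tau_ix)\,\frac{dx}{x^{s-2}} .
\]
We have $a(r)=0$ for $r>\sum_{i<s}N_i$. So the continuous function $\alpha$ vanishes for $u>\sum_{i<s}\tau_i$, and only boundedly many $j$ contribute to \eqref{verlinde}. For each $j$, the sum over $\kappa$ is a Riemann sum of mesh $2/b$. Hence
\begin{align*}
\lim_b\frac{D_{\mathbb C}(N)}{b^{s-2}}
&=\sum_{j>0\text{ odd}}\frac1{2j}\int_{(j-1)\tau_s}^{(j+1)\tau_s}\alpha(u)\,du\\
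&=\sum_{j>0\text{ odd}}\ \int_0^\infty\frac{4\sin(j\tau_sx)}{\pi j}\,\prod_{i\le s}\sin(\tau_ix)\,\frac{dx}{x^{s-1}} .
\end{align*}
The series $\sum_{j\text{ odd}}4\sin(jy)/(\pi j)$ has uniformly bounded partial sums and converges to the sign of $\sin y$. A second use of dominated convergence completes the proof.
\end{proof}

\begin{example}
For two equations of the same degree $d\ge(s-1)/2$, the limit is $c_sd^2$, where $c_s=\int_0^\infty|\sin x|(\sin x/x)^{s-1}dx$. Folding the integral onto $[0,\pi/2]$ with the partial fraction expansions of $\cot x$ and $\csc x$ gives
\[
c_4=\tfrac23,\qquad c_5=\tfrac59,\qquad c_6=\tfrac7{15}.
\]
For the cone over an elliptic quartic curve we recover the known value $8/3$ \cite{FT}. The cone over a smooth quartic del Pezzo surface has limit $20/9$. The cone over a smooth intersection of two diagonal cubics in $\PP^5$ has limit $21/5$.

The value of $c_5$ can be checked directly from Theorem~\ref{main}. For five general points of $\PP^2$, the divisor $tH-(t-1)^+\sum E_i$ is big for $0<t<2$. For $t>5/3$ its negative part is $3t-5$ times the conic through the points. Thus
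\[
2c_5=\int_0^2t^2\,dt-5\int_1^2(t-1)^2dt+\int_{5/3}^2(3t-5)^2dt=\frac{10}9 .
\]
\end{example}

{\bf An irrational limit}

Let $\omega$ be a primitive cube root of unity and let $\Lambda=\Z[\omega]$. The Hesse arrangement consists of the twelve forms
\[
y_1,\quad y_2,\quad y_3,\qquad y_1+\omega^ay_2+\omega^by_3\quad(a,b\in\Z/3\Z).
\]
They fall into four triples: the three variables, and one triple for each value of $a+b$. Assign the exponent $4$ to the forms in two of the triples, and the exponent $5$ to the other six forms.

\begin{theorem}\label{hesse}
The resulting ring $R$ is a three-dimensional complete intersection, normal in characteristic zero, and
\[
\elim(R)=2000\,(108+\sqrt3).
\]
\end{theorem}

\begin{proof}
The singular locus of $R_K$ lies over the locus in $\operatorname{Spec}S_K$ where at least two of the $\ell_i$ vanish. This has codimension two, so $R_K$ is normal.

Let $X$ be the blow-up of $\PP^2$ at the twelve points $P_i$. Let $L_1,\dots,L_9$ be the strict transforms of the nine lines
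\[
(u_1^3-u_2^3)(u_2^3-u_3^3)(u_3^3-u_1^3)=0 .
\]
Each line contains one point from each triple, and the $L_j$ are disjoint $(-3)$-curves. By \cite[Proposition 3.1]{RU}, $X$ is the quotient, by a group of order three, of an abelian surface blown up at nine points. The nine exceptional curves map onto the $L_j$. A class $P$ on $X$ orthogonal to all the $L_j$ therefore pulls back to a class coming from the abelian surface, where the nef cone is the closed positive cone. So such a $P$ is nef if $P^2\ge0$ and $P\cdot H>0$.

Put $F_t=tH-\sum(t-\tau_i)^+E_i$. For $t\ge1/4$ we have $F_t\cdot L_j=\frac9{10}-3t$. For $t\ge3/10$, let
\[
G_t=F_t-\big(t-\tfrac3{10}\big)\sum_jL_j .
\]
Then $G_t\cdot L_j=0$ and $G_t\cdot H=\frac{27}{10}-8t$, and
\begin{align*}
G_t^2&=t^2-6\big(t-\tfrac14\big)^2-6\big(t-\tfrac15\big)^2+27\big(t-\tfrac3{10}\big)^2\\
&=16\big(t-\tfrac{27}{80}\big)^2-\tfrac3{400}.
\end{align*}
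Let $t_0=(27-\sqrt3)/80$ be the smaller root. For $3/10\le t\le t_0$ the class $G_t$ is nef. It is then the positive part of the Zariski decomposition of $F_t$, so $\vol(F_t)=G_t^2$. Since $\vol(F_{t_0})=0$, Proposition~\ref{estimate}(i) shows that $\vol(F_t)=0$ for $t\ge t_0$. In particular \eqref{star} holds.

The class $F_{3/10}=G_{3/10}$ is nef, and the ratios $(t-\tau_i)^+/t$ are nonnegative and nondecreasing in $t$. Hence $F_t$ is nef for $t\le3/10$, with $\vol(F_t)=F_t^2$. It follows that
\[
\int_0^\infty\vol(F_t)\,dt=\int_0^{3/10}F_t^2\,dt+\int_{3/10}^{t_0}G_t^2\,dt=\frac{27}{4000}+\frac{\sqrt3}{16000}.
\]
By Theorem~\ref{main}, the limit is this number times $\Delta/2=20^6/2$.
\end{proof}

\section{Arbitrary rings}
\label{arbitrary}

We now change notation. Let $R=\Z[x_1,\dots,x_s]/J$, where $J\subseteq(x_1,\dots,x_s)$ and $R_\Q$ is a domain of dimension $n\ge1$. Its \emph{Kummer cover} of degree $d$ is
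\[
R^{(d)}=\Z[x_1,\dots,x_s]\big/\big(g(x_1^d,\dots,x_s^d):g\in J\big).
\]
When $J$ is generated by linear forms, this is a diagonal complete intersection. For other $J$ we have no substitute for Proposition~\ref{apolar}, but part of Theorem~\ref{main} survives. In this section constants depend on $R$ but not on $d$, finitely many primes are discarded, and HK multiplicities are taken at the origin.

Let $L_p(N)$ and $L_0(N)$ be the colengths of $(x_1^N,\dots,x_s^N)$ in $R_p$ and $R_\Q$.

\begin{lemma}\label{lengths}
For all $N\ge1$ and all powers $q$ of $p$:
\begin{enumerate}
\item[(i)] $L_0(N)\le L_p(N)\le CN^n$, and $L_p(N)=L_0(N)$ for $p$ large in terms of $N$;
\item[(ii)] $\sum_p\big(L_p(N)-L_0(N)\big)\log p\le CN^{n+1}$;
\item[(iii)] $|L_p(qN)/q^n-L_p(N)|\le CN^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a reduced Gr\"obner basis $g_1,\dots,g_r$ of $J_\Q$ for an order refining the degree. Choose an integer $M$ so that the $Mg_i$ are integral and the $g_i$ generate $J[1/M]$. The standard monomials then form a basis of $R[1/M]$ over $\Z[1/M]$. Give the variables positive integer weights for which the leading term of each $g_i$ is its unique heaviest term. By induction on $b$, the normal form of a monomial of weight $b$ has coefficients in $M^{-b}\Z$ whose absolute values sum to at most $C^b$.

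Put $B=sN+\max\deg g_i$. The image of $J$ modulo $(x_1^N,\dots,x_s^N)$ is spanned by multiples of the $g_i$ of degree at most $B$. So $R[1/M]/(x_1^N,\dots,x_s^N)$ is generated by the $O(N^n)$ standard monomials of degree at most $B$. The relations are the normal forms of the monomials of degree at most $B$ in $(x_1^N,\dots,x_s^N)$. After clearing denominators, this presentation matrix has entries of size $e^{O(N)}$. This proves (i), and (ii) follows from Lemma~\ref{hadamard}. The upper bound in (i) uses only that $\dim R_\Q\le n$.

For (iii) we use the discriminant argument of \cite[Section 6]{HH1}. Enlarging $M$, choose a polynomial subring $A$ in $n$ variables over $\Z[1/M]$ such that $R[1/M]$ is generated by $\nu$ elements as an $A$-module. Let $c\in A$ be the discriminant of a basis, chosen in $R$, of the extension of fraction fields. By generic flatness, for large $p$ the ring $R_p$ is torsion-free and generically \'etale over $A_p$. In particular it is reduced and equidimensional. Then
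\[
G=A_p^{1/q}\otimes_{A_p}R_p\subseteq R_p^{1/q}\qquad\text{and}\qquad cR_p^{1/q}\subseteq G .
\]
The module $G$ is free of rank $q^n$ over $R_p$. Thus there are $R_p$-linear maps in both directions between $G$ and $R_p^{1/q}$ whose cokernels are killed by $c$ and have at most $\nu q^n$ generators. Reducing modulo $(x_1^N,\dots,x_s^N)$ gives
\[
|L_p(qN)-q^nL_p(N)|\le\nu q^n\len\big(R_p/(c,x_1^N,\dots,x_s^N)\big).
\]
The last length is $O(N^{n-1})$, by the upper bound in (i) for $R/(c)$.
\end{proof}

The lemma shows that $\enaive(R)$ is defined. Indeed, for fixed $N$ and all large $p$,
\[
L_0(pN)\le L_p(pN)\le p^n\big(L_0(N)+CN^{n-1}\big).
\]
Since $L_0$ is nondecreasing and the ratio of consecutive primes tends to $1$, we get $\limsup_jL_0(j)/j^n\le L_0(N)/N^n+C/N$. Now take the lower limit over $N$.

As in Lemma~\ref{sandwich}, the colength of $(x_1^j,\dots,x_s^j)$ in $R^{(d)}_p$ lies between $d^sL_p(\lfloor j/d\rfloor)$ and $d^sL_p(\lceil j/d\rceil)$, and similarly over $\Q$. In particular $\enaive(R^{(d)})=d^{s-n}\enaive(R)$, a positive number.

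\begin{theorem}\label{general}
There is a constant $C$, depending only on $R$, such that for every $d\ge1$,
\[
\liminf_{p\to\infty}\eHK(R^{(d)}_p)\ge\enaive(R^{(d)})
\]
and
\[
\limsup_{X\to\infty}\frac1{\pi(X)}\sum_{p\le X}\bigg|\frac{\eHK(R^{(d)}_p)}{\enaive(R^{(d)})}-1\bigg|\le\frac C{\sqrt d}\,,
\]
where $\pi(X)$ is the number of primes up to $X$.
\end{theorem}

\begin{proof}
Put $e=\enaive(R)$ and $e_p=d^{n-s}\eHK(R_p^{(d)})$. Since $L_p\ge L_0$, the colength bounds above give $e_p\ge e$. This proves the first assertion, and it remains to bound the average of $e_p-e$.

Let $\eta=d^{-1/2}$. Consider the primes $p$ in an interval $(Y,(1+\eta)Y]$, and put $N=\lceil(1+\eta)Y/d\rceil$. For these primes $\lceil q/d\rceil\le(q/p)N$, so Lemma~\ref{lengths}(iii) gives
\[
e_p\le(d/p)^n\big(L_p(N)+CN^{n-1}\big).
\]
As $Y\to\infty$ we have $dN/p\le1+\eta+o(1)$ and $L_0(N)/N^n\to e$. Hence
\[
e_p-e\le C\eta+C\,\frac{L_p(N)-L_0(N)}{N^n}+o(1).
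\]
By Lemma~\ref{lengths}(ii), the sum of the middle terms over the interval is at most $CY/(d\log Y)$ for large $Y$. By the prime number theorem, the interval contains $(\eta+o(1))Y/\log Y$ primes. The average of $e_p-e$ over the interval is therefore at most
\[
C\Big(\eta+\frac1{\eta d}\Big)+o(1)=\frac{2C}{\sqrt d}+o(1).
\]
Covering $(1,X]$ by the intervals $\big(X(1+\eta)^{-i-1},X(1+\eta)^{-i}\big]$, $i\ge0$, completes the proof.
\end{proof}

\end{document}
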